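\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title[Fastest detection of cycles]{The fastest detection of cycles with negative multipliers in non-linear discrete systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-linear delayed feedback control of cycles with real negative multipliers. For every cycle length, depth of prehistory and prescribed rate of convergence we find the largest admissible interval of multipliers and the unique optimal coefficients. The limiting cases prove conjectures on the optimality of the standard coefficients and on univalent polynomials with $T$-fold symmetry.
\end{abstract}
\maketitle

\section{Introduction}

A chaotic system usually has many unstable cycles, and one way to detect them is to make them stable. The method of \cite{OGY} requires the cycle to be known, while delayed feedback control \cite{P,VL} does not. In the non-linear scheme of \cite{DK,DKKS,DKST} one averages $N$ past values spaced by the cycle length $T$. The coefficients of the average must serve all multipliers from a given set, for instance from an interval $[-\mu^*,0)$.

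Dmitrishin, Franzheva and Stokolos \cite{DFS} asked for coefficients that move the multipliers into a disc of radius $\rho<1$, so that convergence is fast. They obtained such coefficients by rescaling the \emph{standard} ones, which are designed for $\rho=1$. This gives a sufficient condition on $\mu^*$ but no necessary one. Moreover, the standard coefficients were proved to work, and to be optimal for $\rho=1$, only for $T=1,2$ \cite{DK,DKKS}. For $T\ge3$ these two properties, and the univalence of the associated polynomials, are Conjectures B, C and A of Dmitrishin, Stokolos and Tohaneanu \cite{DST}. To our knowledge they have remained open, apart from results for $N\le4$ \cite{DGS,O}.

Below we solve the problem for all $T$, $N$ and $\rho$. If $\rho<1$ and $N\ge3$, the optimal coefficients are strictly better than those of \cite{DFS}. The admissible $\mu^*$ approaches its limit $4\rho/(1-\rho)^2$ with an error of order $N^{-2}$, whereas the explicit bounds of \cite{DFS} for $T=1,2$ have an error of order $N^{-1}$. The case $\rho=1$ proves the three conjectures of \cite{DST}. The case $\rho=0$ proves Conjecture 1 of Dmitrishin, Gray, Stokolos and Tarasenko \cite{DGST}, which was known for $T=1$ \cite{B,DSS} and $T=2$ \cite{DGST}. The only extra cost of the optimal control is the solution of about $N/2$ monotone scalar equations.

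\section{Settings and preliminary results}

Let the system $x_{n+1}=F(x_n)$, $x_n\in\mathbb R^m$, have a $T$-cycle with multipliers $\mu_1,\dots,\mu_m$. It is also a cycle of the controlled system
\[
x_{n+1}=\sum_{j=1}^Nb_jF(x_{n-jT+T}),\qquad b_j\in\mathbb R,\quad b_1+\dots+b_N=1 .
\]
Its non-zero multipliers in this system are the non-zero roots of the polynomials
\begin{equation}\label{char}
\lambda^{(N-1)T+1}-\mu\,(b_1\lambda^{N-1}+\dots+b_N)^T
\end{equation}
with $\mu=\mu_1,\dots,\mu_m$; see \cite{DHKS} and \cite[Section 3]{DST}. We say that the coefficients \emph{provide the rate $\rho$ on $[-\mu^*,0)$} if all roots of \eqref{char} satisfy $|\lambda|\le\rho$ for all $\mu\in[-\mu^*,0)$. The problem is the following: \emph{given $T\ge1$, $N\ge2$ and $0<\rho\le1$, find the largest possible $\mu^*$ and the corresponding coefficients.}

Let $\D$ be the open unit disc. Call a real polynomial $g$ of degree at most $N-1$ \emph{admissible} if $zg(z)^T\notin(-\infty,-1]$ for $z\in\D$. Put
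\begin{equation}\label{red}
g(z)=\Bigl(\frac{\mu^*}{\rho}\Bigr)^{1/T}\sum_{j=1}^Nb_j\Bigl(\frac z\rho\Bigr)^{j-1},\qquad\text{so that}\quad \mu^*=\rho\,g(\rho)^T .
\end{equation}
The number $\lambda=\rho/z$ is a root of \eqref{char} exactly when $zg(z)^T=\mu^*/\mu$. Hence the coefficients provide the rate $\rho$ on $[-\mu^*,0)$ if and only if $g$ is admissible. This is Solyanik's criterion \cite[Lemma 1]{DST} combined with the rescaling of \cite{DFS}. So we must maximize $g(\rho)$ over admissible $g$. For $T=\rho=1$ this is a maximal range problem of the kind studied by C\'ordova and Ruscheweyh \cite{CR}, and it leads to Suffridge's polynomials \cite{S}.

The standard coefficients $a_j$ of \cite{DKST} have sum one and are proportional to $(N-j+1/T)c_j$, where
\begin{equation}\label{std}
\sum_{j=1}^Nc_jz^{j-1}=\prod_{k=1}^{N-1}\Bigl(z-\exp\frac{i\pi(2+T(2k-1))}{2+(N-1)T}\Bigr).
\end{equation}
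Let $\hat q(z)=\sum a_jz^{j-1}$. The \emph{modified} coefficients of \cite{DFS} are $a_j\rho^{j-1}/\hat q(\rho)$, and the bound on $\mu^*$ given there is
\begin{equation}\label{old}
\tilde\mu_N(\rho)=\rho\,\bigl(\hat q(\rho)/\hat q(-1)\bigr)^T .
\end{equation}

\section{Optimal fast stabilization}

The modified coefficients use the same nodes \eqref{std} for every $\rho$. We let the nodes depend on $\rho$. For $0\le\rho\le1$ and $0<t<2\pi$ put
\[
\Phi(t)=\frac{Nt}2+\frac{t-\pi}T-\arg(1-\rho e^{it}),\quad
K(t)=\frac{1-\rho^2}{|1-\rho e^{it}|^2},\quad \kappa=N-1+\frac2T ,
\]
with the principal value of the argument. Then
\[
2\Phi'=\kappa+K>0,\qquad \Phi(2\pi-t)=N\pi-\Phi(t).
\]
Also $\Phi(0+)=-\pi/T$ if $\rho<1$, and $\Phi(0+)=\pi/2-\pi/T$ if $\rho=1$. The construction has four steps.

\begin{itemize}
\item[a)] Find the \emph{nodes} $\psi_1<\dots<\psi_{N-1}$ from $\Phi(\psi_k)=k\pi$, and set
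\[
z_k=e^{i\psi_k},\qquad \eta(z)=\prod_{k=1}^{N-1}(z-z_k).
\]
Since $\psi_{N-k}=2\pi-\psi_k$, the polynomial $\eta$ is real and $\eta(0)=1$. If $\Phi$ has a zero in $(0,2\pi)$, we denote it by $\psi_0$ but do not call it a node.
\item[b)] Find the weights
\[
r_k=\frac1{\kappa+K(\psi_k)},\qquad
r_*=\frac{1-\rho}{1+\rho}\Bigl(1-\sum_{k=1}^{N-1}r_kK(\psi_k)\Bigr).
\]
\item[c)] Form the functions
\[
H(z)=r_*\frac{1+z}{1-z}+\sum_{k=1}^{N-1}r_k\frac{z_k+z}{z_k-z},\qquad
Q(z)=\frac{(1-z)\eta(z)}{1-\rho z}\bigl(1+H(z)\bigr).
\]
By Lemma \ref{l1} below, $Q$ is a polynomial. Define the \emph{optimal} coefficients by
\begin{equation}\label{opt}
\sum_{j=1}^Nb_jz^{j-1}=\frac{Q(\rho z)}{Q(\rho)} .
\end{equation}
\item[d)] Let $e_N=1$ for odd $N$ and $e_N=\frac12\bigl((1+\rho)\kappa+1-\rho\bigr)$ for even $N$. Put
\begin{equation}\label{M}
M(\rho)=e_N\prod_{1\le k<N/2}\frac{1-2\rho\cos\psi_k+\rho^2}{2+2\cos\psi_k},\qquad
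\mu_N(\rho)=\rho\,M(\rho)^T .
\end{equation}
\end{itemize}

For $\rho=1$ the nodes are those of \eqref{std}, $r_k=1/\kappa$ and $r_*=0$. Therefore
\begin{equation}\label{one}
Q(z)=\frac2\kappa\Bigl(\bigl(N-1+\tfrac1T\bigr)\eta(z)-z\eta'(z)\Bigr)=Q(1)\,\hat q(z)\qquad(\rho=1),
\end{equation}
and \eqref{opt} returns the standard coefficients.

\begin{theorem}\label{t1}
Let $T\ge1$, $N\ge2$ and $0<\rho\le1$.

i. Coefficients that provide the rate $\rho$ on $[-\mu^*,0)$ exist if and only if $\mu^*\le\mu_N(\rho)$.

ii. For $\mu^*=\mu_N(\rho)$ they are unique and are given by \eqref{opt}.

iii. If $N\ge3$ and $\rho<1$, then $\mu_N(\rho)>\tilde\mu_N(\rho)$.
\end{theorem}

The function $\mu_N$ is continuous on $(0,1]$. So if $\mu^*<\mu_N(\rho)$, the optimal coefficients for a slightly smaller radius put all roots in the \emph{open} disc $|\lambda|<\rho$.

By \eqref{red}, parts i and ii follow from the next theorem, in which $\rho=0$ is allowed too.

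\begin{theorem}\label{t2}
Let $T\ge1$, $N\ge2$, $0\le\rho\le1$ and $g_\rho=Q/Q(-1)$.

i. The polynomial $zg_\rho(z)^T$ is univalent in $\D$, $g_\rho$ is admissible, and $g_\rho(\rho)=M(\rho)$.

ii. Every other admissible polynomial $g$ satisfies $g(\rho)<M(\rho)$.
\end{theorem}

\section{Geometry of the optimal polynomials}

In this section we prove Theorem \ref{t2} and part iii of Theorem \ref{t1}. The tools are classical: functions with positive real part, the argument principle and Chebyshev's alternation argument. The main step is the identity \eqref{key}, which yields both univalence and optimality.

\subsection{Location of zeros}

\begin{lemma}\label{l1}
The function $Q$ is a real polynomial of degree at most $N-1$. It has no zeros in $\overline\D$, it is positive on $[-1,1]$, and $Q(\rho)/Q(-1)=M(\rho)$. Moreover, $r_*>0$ if $\rho<1$.
\end{lemma}

\begin{proof}
Let $\rho<1$. Regard $v=K/(\kappa+K)$ as a function of $x=\Phi(t)/\pi$, where $-1/T<x<N+1/T$. It is positive, non-increasing for $x\le N/2$ and non-decreasing for $x\ge N/2$. Its integral equals $\frac1{2\pi}\int_0^{2\pi}K\,dt=1$. Compare $v(k)$ with the integral over $[k-1,k]$ if $k\le N/2$, and over $[k,k+1]$ otherwise. This gives
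\[
\sum_{k=1}^{N-1}r_kK(\psi_k)=\sum_{k=1}^{N-1}v(k)\le\int_0^Nv\,dx<1,
\]
so $r_*>0$.

The function $H$ is real on the real axis and $H(1/z)=-H(z)$. By the choice of $r_*$ we have $H(\rho)=\re H(\rho)=1$, so $1+H$ vanishes at $1/\rho$ (at infinity if $\rho=0$). Hence $Q$ is a polynomial of degree at most $N-1$. For $\rho=1$ this is clear, since then $Q=\eta(1+H)$.

In both cases $\re(1+H)\ge1$ on $\overline\D$ away from the poles of $H$. These poles cancel exactly the zeros of $(1-z)\eta(z)/(1-\rho z)$. So $Q$ has no zeros in $\overline\D$, and $Q(0)=1+H(0)>0$.

Finally, $Q(\rho)=2\eta(\rho)/(1+\rho)$; for $\rho=1$ this follows from $H(1)=0$. If $N$ is odd, then $H(-1)=0$ and $Q(-1)=2\eta(-1)/(1+\rho)$. If $N$ is even, then $z_{N/2}=-1$ and
\[
Q(-1)=\frac{4r_{N/2}\,\eta'(-1)}{1+\rho}=\frac{2\eta'(-1)}{e_N}.
\]
Pairing conjugate factors of $\eta$ gives \eqref{M}.
\end{proof}

\subsection{The boundary curve}

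Write
\[
f(t)=e^{i(t-\pi)/T}g_\rho(e^{it})=e^{\ell(t)+i\theta(t)},\qquad \theta(t)=\frac{t-\pi}T+\arg Q(e^{it}).
\]
Here $\arg Q$ is the branch continuous on $\overline\D$ and equal to zero on $[-1,1]$. Then $\theta(0)=-\pi/T$ and $f(\pi)=1$. With respect to the point $\pi$, the function $\ell$ is even and $\theta$ is odd. Put also
\[
\Theta=\Phi-\theta,\qquad E(t)=|1-\rho e^{it}|\,e^{i\Phi(t)}=e^{iNt/2+i(t-\pi)/T}(1-\rho e^{-it}).
\]

\begin{lemma}\label{l2}
i. We have $\Theta>0$ and $\Theta'>0$ on $(0,2\pi)$. At each node, $\theta=\theta'=0$.

ii. The only zeros of $\theta$ on $[0,\pi]$ are $\pi$ and the nodes lying there, and $\theta\le0$ on $[0,\pi]$. Further, $\theta'>0$ on $[0,\psi_1)$, and $\theta$ has exactly one critical point strictly between any two consecutive zeros.

iii. There is a constant $c\ge0$ such that on $(0,2\pi)$, away from the nodes,
\begin{equation}\label{key}
\ell'(t)=\theta'(t)\cot\Theta(t)-c\cot\frac t2 .
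\end{equation}
\end{lemma}

\begin{proof}
i. We have $\eta(e^{it})=e^{i(N-1)t/2}u(t)$ and $H(e^{it})=ih(t)$, where
\[
u(t)=\prod_{k=1}^{N-1}2\sin\frac{\psi_k-t}2,\qquad
h(t)=r_*\cot\frac t2+\sum_{k=1}^{N-1}r_k\cot\frac{t-\psi_k}2 .
\]
The definition of $Q$ therefore gives
\begin{equation}\label{Ef}
|Ef|\,e^{i\Theta}=E\bar f=\frac{2}{Q(-1)}\,u(t)\sin\frac t2\,\bigl(h(t)+i\bigr).
\end{equation}
So $\sin\Theta$ vanishes exactly at the nodes, and $\cot\Theta=h$. It follows that $\Theta'=-h'/(1+h^2)>0$, and in the limit $\Theta'(\psi_k)=1/(2r_k)=\Phi'(\psi_k)$. Since $\Theta(0+)$ is $0$ or $\pi/2$, we get $\Theta>0$ and $\Theta(\psi_k)=k\pi=\Phi(\psi_k)$.

ii. Each node is at least a double zero of $\theta$. Oddness about $\pi$ gives one more zero: it is a new point if $N$ is odd, and it raises the multiplicity at $\pi$ to at least three if $N$ is even. By Rolle's theorem, $\theta'$ has at least $2N-2$ zeros in $[\psi_1,\psi_{N-1}]$, counted with multiplicity. On the other hand,
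\[
|Q|^2\theta'=|Q|^2/T+\re(zQ'\overline Q),\qquad z=e^{it},
\]
is a non-zero trigonometric polynomial of degree at most $N-1$. Hence $\theta$ and $\theta'$ have no further zeros in $[0,2\pi)$, and the multiplicities above are exact. As $\theta(0)<0$, all the claims follow.

iii. Consider
\[
W=\im\bigl(E\overline{f'}\bigr)=|Ef|\,(\ell'\sin\Theta-\theta'\cos\Theta).
\]
We have $f'=ie^{i(t-\pi)/T}D(e^{it})$ with the real polynomial $D=g_\rho/T+zg_\rho'$. So $W$ is a real combination of the functions $\cos(N/2-j)t$, $0\le j\le N$. In particular, $e^{iNt/2}W$ is a polynomial in $z=e^{it}$ of degree at most $N$. Also $W(\pi)=0$ for odd $N$, and $W'(\pi)=0$ for even $N$. By i, $W$ vanishes at the nodes. Thus the polynomial is a constant multiple of $(1+z)\eta(z)$, that is,
\[
W(t)=c_1u(t)\cos\frac t2 .
\]
Now $W(0)=-(1-\rho)g_\rho(1)\theta'(0)\le0$ and $u(0)>0$, so $c_1\le0$. Dividing $W$ by the imaginary part of \eqref{Ef} gives \eqref{key}.
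\end{proof}

On the interval $J=\{t\in(0,2\pi):0<\Phi(t)<N\pi\}$ define
\[
X=\frac{\im(E\bar f)}{\im E}=|f|\,\frac{\sin\Theta}{\sin\Phi}.
\]
This is the point where the line through $f(t)$ with direction $e^{i\Phi(t)}$ meets the real axis.

\begin{lemma}\label{l3}
The function $X$ extends continuously to the nodes, with $X(\psi_k)=f(\psi_k)$. Moreover, $X(\pi)=1$ and $X>1$ on $J\setminus\{\pi\}$.
\end{lemma}

\begin{proof}
The values at the nodes and at $\pi$ follow from Lemma \ref{l2}.i and $f(\pi)=1$. Let $t\in J$, $t<\pi$, not be a node. By Lemma \ref{l2}, $\Phi(t)<\Theta(t)$, and both numbers lie in the same interval $(k\pi,(k+1)\pi)$. So $X(t)>0$, and \eqref{key} gives
\[
\frac{X'}X=\ell'+\Theta'\cot\Theta-\Phi'\cot\Phi=\Phi'\,(\cot\Theta-\cot\Phi)-c\cot\frac t2<0 .
\]
It remains to note that $X(2\pi-t)=X(t)$.
\end{proof}

\subsection{Univalence}

We prove Theorem \ref{t2}.i. On the upper half-disc $\D^+$ put
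\[
L(z)=\frac{\log z-i\pi}T+\log g_\rho(z).
\]
Then $L(e^{it})=\ell(t)+i\theta(t)$. Further, $\im L=-\pi/T$ on $(0,1]$, $\im L=0$ on $[-1,0)$, and $\re L\to-\infty$ as $z\to0$.

Take a point $w=x+iy$ off the image of the upper semicircle, with $y$ different from $0$, from $-\pi/T$ and from the critical values of $\theta$ on $[0,\pi]$. Such points are dense in the plane. Let $n(w)$ be the number of solutions of $L=w$ in $\D^+$. Apply the argument principle to $\D^+$ with a small half-disc around $0$ removed. It shows that $n(w)$ equals the number of upward crossings minus the number of downward crossings of the ray $w+(0,\infty)$ by the curve $\ell(t)+i\theta(t)$, $0\le t\le\pi$.

On $[0,\psi_1]$ the function $\theta$ increases from $-\pi/T$ to $0$. This arc contributes at most one, and it contributes zero unless $-\pi/T<y<0$.

Between two consecutive zeros, $\theta$ first decreases and then increases. If it takes the value $y$ there, it does so at two points $t_1<t_2$, going down at $t_1$ and up at $t_2$, and $\theta<y$ on $(t_1,t_2)$. Integrating \eqref{key} by parts, we get
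\[
\ell(t_2)-\ell(t_1)=\int_{t_1}^{t_2}(\theta-y)\frac{\Theta'}{\sin^2\Theta}\,dt-c\int_{t_1}^{t_2}\cot\frac t2\,dt<0 .
\]
So if the upward crossing lies on the ray, then the downward one does too. Each such arc contributes at most zero.

Thus $n(w)\le1$, and $n(w)=0$ outside the strip $-\pi/T<y<0$. Since $L$ is an open map, it sends $\D^+$ injectively into this strip. Hence $G(z)=zg_\rho(z)^T=-e^{TL(z)}$ sends $\D^+$ injectively into the upper half-plane. By symmetry it sends the lower half-disc injectively into the lower half-plane.

Near a critical point in $(-1,1)$, the function $\im G$ would change sign in $\D^+$. So there is no such point, and $G$ increases on $(-1,1)$. Therefore $G$ is univalent in $\D$, and its real values there exceed $G(-1)=-1$. The value $g_\rho(\rho)$ was found in Lemma \ref{l1}. \qed

\subsection{Optimality}

We prove Theorem \ref{t2}.ii. It suffices to show that an admissible $g$ with $g(\rho)=M(\rho)$ equals $g_\rho$. Indeed, suppose that $g$ is admissible and $g(\rho)=sM(\rho)$ with $s>1$. Then $g/s$ is admissible, so $g=sg_\rho$. But then $zg(z)^T<-1$ for real $z$ near $-1$, a contradiction.

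For a complex polynomial $g$ of degree at most $N-1$ write
\[
e^{i(t-\pi)/T}g(e^{it})=C(t)+iS(t),\qquad X_g=C-S\cot\Phi ,
\]
with $C$ and $S$ real. Put $d=g_\rho-g$, $d^*(z)=z^{N-1}\overline{d(1/\bar z)}$, and
\[
B_g(z)=(z-\rho)d^*(z)-(1-\rho z)d(z).
\]
This polynomial has degree at most $N$. On $J$, away from the nodes,
\begin{equation}\label{Bg}
\frac{B_g(e^{it})}{2ie^{iNt/2}}=\im\bigl(E\,(\bar f-C+iS)\bigr)=|E|\sin\Phi\cdot(X-X_g),
\end{equation}
and the first equality holds for all $t$.

Now let $g$ be admissible with $g(\rho)=M(\rho)$. If $\psi_0$ exists, put $\sigma=\psi_0$. Otherwise $\rho=1$ and $T\ge2$, so $S(0)=-g(1)\sin(\pi/T)<0$. In this exceptional case fix $\sigma\in(0,\psi_1)$ with $S(\sigma)<0$; then $S(2\pi-\sigma)>0$. In both cases the nodes divide $(\sigma,2\pi-\sigma)\subset J$ into open intervals $I_0,\dots,I_{N-1}$, and $\sin\Phi$ has the sign $(-1)^k$ on $I_k$.

\emph{Step 1: perturbation.} Consider $\tilde g(z)=e^{i\varepsilon}r^{1/T}g(rz)$ with $r<1$, and its curve $\tilde C+i\tilde S$ on $[0,2\pi]$. For $\varepsilon=0$ the $T$-th power of this curve is $-re^{it}g(re^{it})^T$, so the curve avoids $[1,\infty)$. By compactness the same holds for small $\varepsilon$. We can choose a sequence $(r,\varepsilon)\to(1,0)$ along which, in addition, $\tilde S\ne0$ at all endpoints of the intervals $I_k$. In the exceptional case we also keep $\tilde S(\sigma)<0<\tilde S(2\pi-\sigma)$.

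\emph{Step 2: alternation.} Each $I_k$ contains a point where $X_{\tilde g}<1$. If $\tilde S$ has a zero in $I_k$, then $X_{\tilde g}=\tilde C<1$ at that zero. Otherwise $\tilde S$ has one sign on the closure of $I_k$. If $\tilde S>0$, then $X_{\tilde g}\to-\infty$ at the left endpoint. If $\tilde S<0$, this happens at the right endpoint. In the exceptional case, the signs of $\tilde S(\sigma)$ and $\tilde S(2\pi-\sigma)$ ensure that the endpoint used is a node.

By Lemma \ref{l3}, the right side of \eqref{Bg} for $\tilde g$ has the sign $(-1)^k$ at the chosen point of $I_k$. So $B_{\tilde g}$ has at least $N-1$ zeros on the arc $\Gamma=\{e^{it}:\sigma\le t\le2\pi-\sigma\}$. In the limit, $B_g$ either vanishes identically or has at least $N-1$ zeros on $\Gamma$, counted with multiplicity.

Since $d$ is real and $d(\rho)=0$, the polynomial $B_g$ also vanishes at $1$ and at $\rho$. For $\rho=1$ we have $B_g=(z-1)(d+d^*)$, so the zero at $1$ is at least double. This makes $N+1$ zeros, and therefore $B_g\equiv0$.

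\emph{Step 3: uniqueness.} Now \eqref{Bg} shows that $S=0$ at the nodes and that $C=X+S\cot\Phi$ elsewhere on $J$. In particular,
\begin{equation}\label{Cn}
C(\psi_k)=X(\psi_k)+S'(\psi_k)/\Phi'(\psi_k),\qquad 1\le k\le N-1 .
\end{equation}
Also $S(\sigma)<0$ in all cases. Indeed, if $\sigma=\psi_0$, then \eqref{Bg} gives $S(\sigma)=\im f(\sigma)$, and $-\pi<\theta(\sigma)<0$.

The function $S$ cannot change sign at a point where $C>1$, because the curves of Step 1 would then meet $[1,\infty)$. Suppose that $S$ changes sign in $(\sigma,\pi)$, and let $t_0$ be the first such point. Then $S'(t_0)\ge0$. Whether or not $t_0$ is a node, we get $C(t_0)\ge X(t_0)>1$, a contradiction. So $S\le0$ on $(\sigma,\pi)$.

It follows that $S'(\psi_k)=0$ at each node $\psi_k<\pi$. By \eqref{Cn} and Lemma \ref{l3}, $d(z_k)=0$ at these nodes, and hence also at the conjugate points. If $N$ is even, then $S'(\pi)\ge0$, and \eqref{Cn} gives $g(-1)=C(\pi)\ge1$. Admissibility gives $g(-1)\le1$, so $d(-1)=0$. Thus $d$ vanishes at the $N$ distinct points $z_1,\dots,z_{N-1},\rho$, and $g=g_\rho$. \qed

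\subsection{Comparison with the modified coefficients}

We prove Theorem \ref{t1}.iii. By \eqref{old} and \eqref{one}, $\tilde\mu_N(\rho)=\rho\,g_1(\rho)^T$, where $g_1$ is admissible and $g_1(\rho)>0$. By Theorem \ref{t2}.ii it is enough to check that $g_1\ne g_\rho$.

The node $\psi_1$ is determined by the polynomial $g_\rho$, being the first positive zero of $\theta$. If $N\ge3$, then $\psi_1<\pi$. On $(0,\pi)$ the function $\Phi$ strictly increases with $\rho$, so $\psi_1$ strictly decreases with $\rho$. Hence $g_\rho\ne g_1$ for $\rho<1$. \qed

\section{Examples}

\subsection{Example 1: equilibria and 2-cycles}

Let $0<\rho<1$ and $p(z)=1-2z\cos\psi_0+z^2$. For $T=1,2$ the equation $e^{2i\Phi}=1$ is algebraic in $z=e^{it}$. Comparing zeros, we find
\begin{equation}\label{alg}
\begin{aligned}
(1-z)p(z)\eta(z)&=1-\rho z-z^{N+1}(z-\rho)&&(T=1),\\
p(z)\eta(z)&=1-\rho z+z^{N}(z-\rho)&&(T=2).
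\end{aligned}
\end{equation}
Evaluate these identities at $z=\rho$ and at $z=-1$, differentiating at $-1$ if $N$ is even. For $T=1$ this gives
\[
\mu_N(\rho)=\frac{2\rho(1+\cos\psi_0)}{1-2\rho\cos\psi_0+\rho^2},\qquad
\sin\frac{(N+2)\psi_0}2=\rho\sin\frac{N\psi_0}2,
\]
and for $T=2$ it gives
\[
\mu_N(\rho)=\rho\Bigl(\frac{(1-\rho)(1+\cos\psi_0)}{1-2\rho\cos\psi_0+\rho^2}\Bigr)^2,\qquad
\cos\frac{(N+1)\psi_0}2=\rho\cos\frac{(N-1)\psi_0}2 .
\]
In both cases $\psi_0$ is the least positive root of the displayed equation.

For $T=1,2$ the optimal coefficients are non-negative, so the control preserves convex invariant sets. To see this, write $\eta=\sum\eta_jz^j$, $Q=\sum Q_jz^j$ and $|\eta(e^{it})|^2=\sum\gamma_je^{ijt}$. Divide $\im f$ by $\sin t$ if $T=1$, and by $\cos(t/2)$ if $T=2$. The quotient is a cosine polynomial of degree at most $N-1$ with double zeros at the nodes, hence a multiple of $|\eta(e^{it})|^2$. So $Q_j$ is proportional to $\gamma_j-\gamma_{j+2}$ if $T=1$, and to $\gamma_j+\gamma_{j+1}$ if $T=2$.

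Next, $\psi_0\le2\pi/(NT+2)$, because $\arg(1-\rho e^{it})\le0$ on $(0,\pi)$. The identities \eqref{alg} give three-term recurrences, which we solve using $\eta_j=\eta_{N-1-j}$. For $T=2$ the number $\eta_j$ is proportional to $\cos(j-\frac{N-1}2)\psi_0>0$, so $\gamma_j\ge0$. For $T=1$ the difference $\eta_j-\eta_{j-1}$ is proportional to $\sin(\frac N2-j)\psi_0$. Then $(\eta_j)$ is positive, symmetric and unimodal, so its convolution square $(\gamma_j)$ is symmetric and unimodal too. As $Q_0>0$, in both cases all $Q_j\ge0$.

\subsection{Example 2: an explicit control}

Let $T=1$, $N=3$ and $\rho=1/2$. Then $\cos\psi_0=1/2$, $\cos\psi_1=-3/4$, and $Q$ is proportional to $13+12z+4z^2$. Therefore
\[
(b_1,b_2,b_3)=\Bigl(\frac{13}{20},\frac6{20},\frac1{20}\Bigr),\qquad \mu_3(1/2)=2 .
\]
By \cite[Table 1]{DFS}, $\tilde\mu_3(1/2)<2$. So the modified coefficients need $N=4$ to provide the same rate on $[-2,0)$.

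\subsection{Example 3: the case $\rho=1$}

By \eqref{one} and Theorem \ref{t2}.i, the polynomial $z\hat q(z)^T$ is univalent for all $N$ and $T$. This is Conjecture A of \cite{DST}. Since $zq(z)^T$ and $zq(z^T)$ are univalent simultaneously, the $T$-symmetric Suffridge polynomials $z\hat q(z^T)$ are univalent as well, as conjectured in \cite{DGS}.

Conjecture C of \cite{DST}, which contains Conjecture B, states that
\[
\sup_q\,\min\bigl\{zq(z)^T:\ |z|=1,\ zq(z)^T\in\mathbb R\bigr\}=-\hat q(-1)^T ,
\]
where $q$ runs over real polynomials of degree at most $N-1$ with $q(1)=1$. If the minimum for $q$ equals $-s$, then $s>0$ and $s^{-1/T}q$ is admissible. Theorem \ref{t2} gives $s\ge M(1)^{-T}=\hat q(-1)^T$. By univalence, the polynomials $\hat q(rz)/\hat q(r)$ approach this bound as $r\uparrow1$. This proves the conjecture.

\subsection{Example 4: the case $\rho=0$}

Let $P(z)=zq(z^T)$ be univalent in $\D$, where $q$ is real, $\deg q\le N-1$ and $q(0)=1$. Then $zq(z)^T$ is univalent, it is real in $\D$ only on $(-1,1)$, and it increases there. So $q(-1)>0$ and $q/q(-1)$ is admissible. Put $\omega=\pi/(NT+2)$. For $\rho=0$ the nodes are $\psi_k=2(1+kT)\omega$, and Theorem \ref{t2} gives
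\[
|P(e^{i\pi/T})|=q(-1)\ge\frac1{M(0)}=\frac1{e_N}\prod_{1\le k<N/2}4\cos^2(1+kT)\omega .
\]
Equality holds only for $q=Q/Q(0)$, and the corresponding $P$ is univalent.

Let us find its coefficients. Here $r_k=T/(NT+2)$ and $r_*=(T+2)/(NT+2)$. So $Q_j$ is proportional to $(n+2)\eta_j-n\eta_{j-1}$, where $n=T(N-j)$. Gauss's binomial formula gives
\[
\eta_j=\prod_{k=1}^j\frac{\sin(2+kT)\omega}{\sin kT\omega},\qquad
\frac{\eta_j}{\eta_{j-1}}=\frac{\sin n\omega}{\sin(n+2)\omega}.
\]
The Chebyshev polynomials of the second kind satisfy
\[
(n+2)\sin n\omega-n\sin(n+2)\omega=2\sin^3\omega\;U_n'(\cos\omega).
\]
Consequently,
\[
\frac{Q_j}{Q_0}=\frac{U'_{T(N-j)}(\cos\omega)}{U'_{TN}(\cos\omega)}\prod_{k=1}^j\frac{\sin(2+(k-1)T)\omega}{\sin kT\omega},\qquad 1\le j\le N-1.
\]
These are the coefficients predicted in \cite[Conjecture 1]{DGST}, so that conjecture holds for all $N$ and $T$.

\section{Range of applicability of the method}

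For $T=1,2$, the quantity $4\rho/(1-\rho)^2$ appears in \cite{DFS} as a barrier for the modified coefficients. By Theorem \ref{t1}.i, $\mu_N(\rho)$ is non-decreasing in $N$. The next theorem therefore shows that the barrier is the same for all $T$ and all coefficients. It also shows how fast the barrier can be approached.

\begin{theorem}\label{t3}
For fixed $T\ge1$ and $0<\rho<1$, as $N\to\infty$,
\[
\mu_N(\rho)=\frac{4\rho}{(1-\rho)^2}\left(1-\frac{(T+1)(T+2)}{6T^2}\Bigl(\frac{1+\rho}{1-\rho}\Bigr)^2\frac{\pi^2}{N^2}+O(N^{-3})\right).
\]
\end{theorem}

\begin{proof}
By monotonicity in $N$ it suffices to treat odd $N$. Put $\delta=2\pi/(N+2/T)$, $a=1/2+1/T$ and $Y=\pi-a\delta$. Introduce the variable
\[
y=\frac\delta\pi\Bigl(\Phi(t)-\frac{N\pi}2\Bigr)=t-\pi-\frac\delta\pi\arg(1-\rho e^{it})\in[-\pi,\pi].
\]
The difference $y-(t-\pi)$ and each of its derivatives are $O(\delta)$. The nodes become the midpoints $y_k=(k-N/2)\delta$ of the partition of $[-Y,Y]$ into $N-1$ equal parts, and
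\[
\log M(\rho)=\sum_{k=1}^{N-1}V(y_k),\qquad V(y)=\log\frac{|1-\rho e^{it}|}{|1+e^{it}|}.
\]

The function $V$ is even, and $V(y)+\log|y|$ is smooth with derivatives bounded uniformly in $N$. Apply the Euler--Maclaurin midpoint formula to this smooth part. For the singular part use Stirling's formula, with $n=(N-1)/2$:
\[
\sum_{j=1}^n\log\bigl((j-\tfrac12)\delta\bigr)=\frac1\delta\int_0^{Y}\log y\,dy+\frac{\log2}2-\frac1{24n}+O(n^{-3}).
\]
Together they give
\[
\log M(\rho)=\frac1\delta\int_{-Y}^YV\,dy-\frac\delta{12}V'(Y)-\log2+O(\delta^3).
\]
Since $dy/\delta=(\kappa+K)\,dt/(2\pi)$, Poisson's formula gives $\frac1\delta\int_{-\pi}^\pi V\,dy=\log(1-\rho)$. Also
\[
V(\pi)=\log\frac{1-\rho}2,\qquad V'(\pi)=0,\qquad V''(\pi)=\frac{(1+\rho)^2}{4(1-\rho)^2}+O(\delta).
\]
Expanding $V$ at $\pi$, we obtain
\[
\log M(\rho)=\frac2T\log\frac2{1-\rho}-\Bigl(\frac{a^3}3-\frac a{12}\Bigr)\delta^2V''(\pi)+O(\delta^3).
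\]
It remains to note that $T(a^3/3-a/12)=(T+1)(T+2)/(6T^2)$.
\end{proof}

For comparison, the bounds of \cite{DFS} for $T=1$ and $T=2$ are, respectively,
\[
2\cot\frac\pi{2(N+1)}\sum_{j=1}^N\Bigl(1-\frac j{N+1}\Bigr)\rho^j\sin\frac{\pi j}{N+1},\qquad
4\rho\Bigl(\sum_{j=1}^N\Bigl(1-\frac{2j-1}{2N}\Bigr)\rho^{j-1}\Bigr)^2 .
\]
Expanding term by term gives in both cases
\[
\tilde\mu_N(\rho)=\frac{4\rho}{(1-\rho)^2}\Bigl(1-\frac{1+\rho}{1-\rho}\cdot\frac1N+O(N^{-2})\Bigr).
\]
So to come within a small relative distance $\varepsilon$ of the barrier, the modified coefficients need $N$ of order $\varepsilon^{-1}$. The optimal ones need $N$ of order $\varepsilon^{-1/2}$, and no coefficients do better.

\section{Conclusion}

For real negative multipliers we have found the exact relation between the cycle length, the depth of prehistory, the rate of convergence and the size of the multipliers, together with the unique optimal control.

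Two questions are not settled here. First, for $T\ge3$ and $\rho<1$ we have not proved that the coefficients \eqref{opt} are non-negative. This matters for the invariance of convex sets, though not for local convergence. Second, \cite{DFS} also considers multipliers in a disc $|\mu+R|<R$, and our theorems do not cover that case.

\end{document}
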